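\documentclass[a4paper,11pt,DIV=11]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\RH}{\mathcal{R}_{\mathsf{H}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\ST}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Ce}{\mathcal{C}_{\mathcal{E}}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Veb}{\mathcal{V}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DP}{\mathsf{DP}}
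\newcommand{\Dc}[1]{\mathsf{Dc}_{#1}}
\newcommand{\dht}{\mathsf{dh}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\sk}{\mathsf{sk}}
\newcommand{\lpo}{>_{\mathsf{lpo}}}
\newcommand{\lpoeq}{\geqslant_{\mathsf{lpo}}}
\newcommand{\lex}{\mathsf{lex}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\enc}[1]{\lceil #1\rceil}

\title{Termination Proofs in the Dependency Pair Framework Reach the Small Veblen Ordinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the derivational complexity induced by the dependency pair
framework when its reduction pairs include weighted path orders over the
natural numbers, as they do in current termination provers. The answer is the
fast-growing hierarchy below the small Veblen ordinal. The upper bound covers
reduction pairs, usable rules, dependency graphs and the subterm criterion. The
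matching lower bound needs one application of one weighted path order whose
weights use only the constants $0$ and $1$. In particular, such an order proves
termination of a six-rule encoding of the Hydra battle. Used as reduction
orders, weighted path orders over these weights induce only multiply recursive
complexity. Hence the multiply recursive bound conjectured by Moser and Schnabl
fails when processors are measured by their base techniques.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A termination proof for a term rewrite system (TRS) usually implies a bound on
the length of its derivations. Following Hofbauer and Lautemann~\cite{HL89},
one measures the strength of a termination method by the \emph{derivational
complexity} it admits, that is, by the length of the longest derivation as a
function of the size of the start term. A TRS whose complexity exceeds this
bound is out of reach of the method, however cleverly the method is
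implemented. We ask what the bound is for the methods that termination provers
actually use. The following system shows what is at stake.

\begin{example}
\label{ex:hydra}
The TRS $\RH$ has six rules:
\begin{alignat*}{2}
1\colon&\quad& \m{c}(\m{s}(x),y) &\to \m{c}(x,\m{s}(y))\\
2\colon&& \m{c}(\m{0},y) &\to y\\
3\colon&& \m{g}(x,y,z) &\to y\\
4\colon&& \m{g}(\m{g}(\m{0},x,\m{w}),y,\m{s}(z)) &\to \m{g}(x,\m{g}(\m{g}(\m{0},x,\m{w}),y,z),\m{w})\\
5\colon&& \m{g}(\m{g}(u,x,\m{w}),y,z) &\to \m{g}(\m{g}(u,x,\m{c}(z,\m{0})),y,\m{w})\\
6\colon&& \m{h}(\m{g}(x,y,\m{w}),z) &\to \m{h}(\m{g}(x,y,\m{c}(z,\m{0})),\m{s}(z))
\end{alignat*}
Read $\m{g}(x,y,\m{w})$ as the ordinal $y+\omega^x$. Then $\RH$ plays the
standard battle of Hercules and the Hydra~\cite{KP82}. No provably total
function of Peano arithmetic bounds its derivational complexity
(Proposition~\ref{prop:hydra}).
\end{example}

Termination of $\RH$ follows from the most basic form of the dependency pair
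(DP) method~\cite{AG00}. All rules decrease weakly, and all dependency pairs
strictly, in the \emph{weighted path order} (WPO) of Yamada, Kusakari and
Sakabe~\cite{YKS15} with the weights
\[
\m{0}_\Alg=0\qquad \m{w}_\Alg=1\qquad \m{s}_\Alg(x)=x\qquad
\m{c}_\Alg(x,y)=y+1\qquad
\m{g}_\Alg(\vec x)=\m{h}_\Alg(\vec x)=\max\{1,\vec x\}
\]
and the precedence $\m{h}>\m{g}>\m{w}>\m{c}>\m{s}>\m{0}$, where the arguments of
$\m{c}$ are left out of the recursive comparison. (Lemma~\ref{lem:counter} gives
the details.) The proof mentions no ordinals. WPOs of this kind are a
general-purpose technique. They are implemented in the provers \textsf{NaTT} and
\textsf{TTT2} and supported by the certifier \textsf{CeTA}~\cite{TSSY20}.

Earlier results point the other way. Weiermann~\cite{W95} proved that the
lexicographic path order (LPO) induces multiply recursive complexity. Moser and
Schnabl showed that dependency pairs and argument filterings do not raise the
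complexity induced by the traditional orders~\cite{MS11a}. They then proved a
multiply recursive bound for the DP \emph{framework} with reduction pairs,
dependency graphs and the subterm criterion, provided that each reduction pair
allows only multiply recursively many strict steps~\cite{MS11b}. They
conjectured that this bound persists for all processors of at most multiply
recursive induced complexity, and noted that the Hydra battle would then be
beyond all existing automated techniques.

Rewrite systems of higher complexity are known. Weiermann~\cite{W94} bounded the
complexity of simply terminating TRSs by Hardy functions below the \emph{small
Veblen ordinal} $\Lambda=\vartheta(\Omega^\omega)$. Touzet~\cite{T98} gave
examples beyond multiple recursion, and Lepper~\cite{L04} showed that
Weiermann's bound is sharp. The termination proofs of these examples, and of
later Hydra systems~\cite{DM07,M09,HM23,SH26}, rely on ordinal interpretations
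designed for the purpose. Zankl, Winkler and Middeldorp~\cite{ZWM15} automated
such interpretations for ordinals below $\varepsilon_0$. To our knowledge, no
technique based on natural numbers and path orders was known to pass the
multiply recursive functions, and no automated technique was known to go
substantially beyond $\varepsilon_0$.

We prove that the DP framework with WPOs over the natural numbers induces
\emph{exactly} the fast-growing hierarchy below $\Lambda$
(Theorem~\ref{thm:main}). So a criterion with finitely many candidate proofs for
each TRS already reaches the ordinal that governs simple termination as a whole.
We also locate the source of this strength. If the WPO must compare all
arguments, as it must when used as a reduction order, the complexity is multiply
recursive, even with dependency pairs and argument filterings
(Theorem~\ref{thm:total} and Corollary~\ref{cor:total}). The jump to $\Lambda$ is
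caused by a single argument that contributes to the weight but is not compared.
Moreover, the multiply recursive bound is already exceeded by a combination of
semantic labelling, LPO and argument filtering that was automated in 2007
(Proposition~\ref{prop:label}).

The conjecture of~\cite{MS11b} does not define the complexity induced by a
processor. If this is the complexity of the underlying base technique, used as a
direct termination method, then our results refute the conjecture. If it is the
number of strict steps in the DP problem at hand, then our examples do not meet
the hypothesis, and we make no claim about that version. On either reading,
existing automated techniques are not confined to multiply recursive complexity.
Our statements concern the methods; we report no experiments with particular
tools.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} constructs the
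systems for the lower bound and states the main theorem, whose upper bound is
proved in Section~\ref{sec:proof}. Section~\ref{sec:boundary} examines where the
multiply recursive bound ceases to hold, and Section~\ref{sec:conclusion}
concludes.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Term Rewriting}

Unless stated otherwise, TRSs and signatures are finite, and signatures contain
a constant. We write $|t|$ for the size of a term, $\rhd$ for the proper
superterm relation, and $\num{n}$ for the numeral $\m{s}^n(\m{0})$. The
\emph{derivation height} $\dht(t,\to)$ is the maximal length of a
$\to$-sequence from $t$. We abbreviate $\dht(t,\to_\RS)$ to $\dht(t)$ and put
$\Dc{\RS}(n)=\max\{\dht(t)\mid |t|\leqslant n\}$. It suffices to consider ground
terms here, since replacing variables by a constant does not shorten
derivations. The relation $\to_{\RS/\ST}$ is
$\to_\ST^*\cdot\to_\RS\cdot\to_\ST^*$.

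For $t=f(\vec t\,)$ let $t^\sharp=f^\sharp(\vec t\,)$, where $f^\sharp$ is a fresh
\emph{marked} symbol. The set $\DP(\RS)$ consists of all
$l^\sharp\to u^\sharp$ such that $l\to r\in\RS$ and $u$ is a subterm of $r$ that
has a defined root and is not a proper subterm of $l$. A \emph{reduction pair}
$(\succsim,\succ)$ consists of a quasi-order closed under contexts and
substitutions and a compatible well-founded order closed under substitutions.
We use the following processors on DP problems $(\PP,\RS)$, where
$\PP\subseteq\DP(\RS)$; see~\cite{GTSF06,HM07}.
\begin{itemize}
\item The \emph{reduction pair processor} returns $(\QQ,\RS)$, where
$\QQ\subseteq\PP$, if $\QQ\cup\RS\subseteq{\succsim}$ and
$\PP\setminus\QQ\subseteq{\succ}$.
\item Its variant with \emph{usable rules} requires
$\UU(\PP)\cup\Ce\subseteq{\succsim}$ instead of $\RS\subseteq{\succsim}$. Here
$\Ce=\{\m{cons}(x,y)\to x,\ \m{cons}(x,y)\to y\}$ for a fresh symbol $\m{cons}$,
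and $\UU(\PP)$ is the least subset of $\RS$ that contains all rules defining a
symbol occurring in a right-hand side of $\PP\cup\UU(\PP)$.
\item The \emph{dependency graph processor} takes a graph on $\PP$ that has an
edge from $l\to r$ to $l'\to r'$ whenever an instance of $r$ rewrites in $\RS$ to
an instance of $l'$. It returns $(\QQ,\RS)$ for each strongly connected
component (SCC) $\QQ$ that is \emph{nontrivial}, that is, contains an edge.
\item The \emph{subterm criterion processor} takes a projection $\pi$ that
selects one argument of each marked symbol in $\PP$. It returns $(\QQ,\RS)$,
where $\QQ\subseteq\PP$, if $\pi(l)\unrhd\pi(r)$ for all $l\to r\in\QQ$ and
$\pi(l)\rhd\pi(r)$ for all $l\to r\in\PP\setminus\QQ$.
\end{itemize}
A \emph{proof tree} of $\RS$ is a finite tree with root $(\DP(\RS),\RS)$ in which
each node is either the leaf $(\varnothing,\RS)$ or has as its children the
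results of one of these processors. Every TRS with a proof tree
terminates~\cite{AG00,GTSF06,HM07}. An \emph{argument filtering} $\pi$ deletes
arguments of function symbols or collapses symbols to one of their arguments.
Comparing $\pi(s)$ with $\pi(t)$ turns a reduction pair into another
one~\cite{AG00}.

Given a precedence $>$, the LPO is defined by $s=f(s_1,\dots,s_m)\lpo t$ if
(a)~$s_i\lpoeq t$ for some $i$, or if $t=g(t_1,\dots,t_n)$, $s\lpo t_j$ for all
$j$, and either (b)~$f>g$, or (c)~$f=g$ and $(s_1,\dots,s_m)$ is lexicographically
greater than $(t_1,\dots,t_n)$. We often use that $f(\vec s\,)\lpo t$ whenever $t$
is ground and $f$ exceeds every symbol of $t$.

An \emph{algebra} $\Alg$ has a carrier with a quasi-order $\gtrsim$ and a
compatible well-founded order ${>}\subseteq{\gtrsim}$, and interprets each symbol
$f$ by a $\gtrsim$-monotone function $f_\Alg$. We write $s\gtrsim_\Alg t$ and
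$s>_\Alg t$ if the inequality holds under all assignments. A \emph{max/plus
interpretation} has carrier $\N$ and functions
$\max\{d_0,c_1x_1+d_1,\dots,c_nx_n+d_n\}$ with $d_0\in\N$, $c_i\in\{0,1\}$ and
$d_i\in\mathbb{Z}$. A \emph{status} $\sigma$ assigns to each symbol a list of
distinct argument positions. It is \emph{total} if each list contains all
positions.

\begin{definition}[\cite{YKS15}]
\label{def:wpo}
Fix a quasi-precedence, a status $\sigma$, and an algebra $\Alg$ with
$f_\Alg(a_1,\dots,a_n)\gtrsim a_i$ for all $i\in\sigma(f)$. The \emph{weighted path
order} $(\succsim,\succ)$ is defined as follows. We have $x\succsim x$ for each
variable $x$. For $s=f(s_1,\dots,s_m)$ we have $s\succ t$ (respectively
$s\succsim t$) if
\begin{enumerate}[1.]
\item $s>_\Alg t$, or
\item $s\gtrsim_\Alg t$ and
\begin{enumerate}[a.]
\item $s_i\succsim t$ for some $i\in\sigma(f)$, or
\item $t=g(t_1,\dots,t_n)$, $s\succ t_j$ for all $j\in\sigma(g)$, and either
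(i)~$f>g$, or (ii)~$f\sim g$ and
$(s_i)_{i\in\sigma(f)}\succ^\lex(t_j)_{j\in\sigma(g)}$ (respectively
$\succsim^\lex$).
\end{enumerate}
\end{enumerate}
Here $(a_1,\dots,a_m)\succ^\lex(b_1,\dots,b_n)$ if there is $k<m$ with
$k\leqslant n$ such that $a_i\succsim b_i$ for all $i\leqslant k$, and $k=n$ or
$a_{k+1}\succ b_{k+1}$. The relation $\succsim^\lex$ holds in addition if $m=n$ and
$a_i\succsim b_i$ for all $i$.
\end{definition}

Every WPO is a reduction pair with ${\succ}\subseteq{\succsim}$. If the status is
total, then $\succ$ is a reduction order. LPO and the Knuth--Bendix order are
instances~\cite{YKS15}. We shall need the two known multiply recursive bounds.

\begin{proposition}[Weiermann~\cite{W95}]
\label{prop:weiermann}
If a finite TRS $\RS$ is contained in an LPO, then $\Dc{\RS}$ is bounded by a
multiply recursive function.
\end{proposition}

\begin{proposition}[Moser and Schnabl~\cite{MS11b}]
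\label{prop:ms}
Let $\RS$ have a proof tree without usable rules and with exact dependency
graphs. Suppose that for each reduction pair step from $(\PP,\RS)$ to
$(\QQ,\RS)$, the height $\dht(t^\sharp,\to_{(\PP\setminus\QQ)/(\QQ\cup\RS)})$ is
bounded by a multiply recursive function of $|t|$. Then $\Dc{\RS}$ is bounded by
a multiply recursive function.
\end{proposition}

\subsection{Recursion Theory}

A \emph{notation system} is a finite signature $\Sigma$ with a total precedence.
Its ground terms are called \emph{notations}. They form a set $\TT(\Sigma)$ that
is well-ordered by the LPO, which we write simply as $>$ on notations. The
supremum of the order types of all notation systems is the small Veblen ordinal
$\Lambda$~\cite{DO88}. We define the fast-growing hierarchy by means of a norm,
following Buchholz, Cichon and Weiermann~\cite{BCW94}.

\begin{definition}
For $\alpha\in\TT(\Sigma)$ let
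\[
F_\alpha(n)=\max\bigl(\{n+1\}\cup\{F_\beta(F_\beta(n))\mid
\beta\in\TT(\Sigma),\ \beta<\alpha,\ |\beta|\leqslant n\}\bigr).
\]
The class $\Veb$ consists of all $\varphi\colon\N\to\N$ for which there are $\Sigma$
and $\alpha\in\TT(\Sigma)$ such that $\varphi(n)\leqslant F_\alpha(n)$ for almost
all $n$.
\end{definition}

By induction on $\alpha$, each $F_\alpha$ is monotone, satisfies $F_\alpha(n)>n$,
and can only grow when symbols are added to $\Sigma$. Adding symbols does not
change the order on the old notations. We may therefore merge finitely many
notation systems and add new symbols at will, and we do so without comment.

\begin{lemma}
\label{lem:closure}
The class $\Veb$ is closed under maximum and composition and contains all
elementary functions. Each member is bounded everywhere by a monotone member.
\end{lemma}
\begin{proof}
Let $\varphi$ and $\psi$ be bounded by $F_\alpha$ and $F_\beta$ almost everywhere.
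Add constants $\top'>\top$ above all other symbols. For almost all arguments,
$F_\top$ bounds $\varphi$ and $\psi$, and $F_{\top'}\geqslant F_\top\circ F_\top$ bounds
$\varphi\circ\psi$. For the precedence $\m{w}>\m{s}>\m{0}$, induction on $k$ gives
$F_{\num{k}}(n)\geqslant n+2^k$ for $n\geqslant k$. Hence
$F_{\m{w}}(n)\geqslant F_{\num{n-1}}(F_{\num{n-1}}(n))\geqslant 2^n$ for $n\geqslant1$, so
$\Veb$ contains all towers of exponentials. Finally, $\varphi$ is bounded
everywhere by $F_\alpha$ plus a constant.
\end{proof}

\begin{lemma}
\label{lem:shift}
Let $\Sigma$ be a notation system and $q\in\Veb$. There are a constant $c_0$ and
monotone functions $G_\alpha,G^*_\alpha\in\Veb$ with $G_\alpha(n)>n$, for
$\alpha\in\TT(\Sigma)$, such that
\begin{enumerate}[(a)]
\item $G_\alpha(n)\geqslant q(n)$ if $n\geqslant c_0$,
\item $G_\alpha(n)\geqslant G^*_\beta(n)$ if $\beta<\alpha$ and $n\geqslant|\beta|+2$,
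\item $G^*_\alpha(n)\geqslant G_\alpha^{2^k}(n)$ if $n\geqslant|\alpha|+k+2$, where
the exponent denotes iteration.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend $\Sigma$ so that $q\leqslant F_\gamma$ almost everywhere for some notation
$\gamma$. Add fresh symbols $\m{w}>\m{s}>\m{0}$ and a greatest binary symbol
$\m{P}$. On $\m{P}$-free arguments, the notations $\m{P}(\alpha,\delta)$ are ordered
lexicographically, and they exceed all $\m{P}$-free notations. Put
$G_\alpha=F_{\m{P}(\alpha,\m{0})}$ and $G^*_\alpha=F_{\m{P}(\alpha,\m{w})}$. Then (a)
follows from $\gamma<\m{P}(\alpha,\m{0})$, and (b) from
$\m{P}(\beta,\m{w})<\m{P}(\alpha,\m{0})$. For (c), note that
$|\m{P}(\alpha,\num{k})|=|\alpha|+k+2$. Induction on $j\leqslant k$ gives
$F_{\m{P}(\alpha,\num{j})}(x)\geqslant G_\alpha^{2^j}(x)$ for all
$x\geqslant|\alpha|+k+2$. Now use $\m{P}(\alpha,\num{k})<\m{P}(\alpha,\m{w})$.
\end{proof}

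Each $F_\alpha$ is defined by nested recursion along an ordinal below $\Lambda$.
Conversely, the next lemma shows that $\Veb$ bounds every controlled descent in a
notation system. It therefore contains the Hardy functions for any assignment of
fundamental sequences in which the size of $\alpha[n]$ is elementary in
$|\alpha|+n$. In this sense $\Veb$ does not depend on the details of its
definition.

\begin{lemma}
For each notation system $\Sigma$ and monotone $q\in\Veb$ there is $\varphi\in\Veb$
such that $m\leqslant\varphi(n)$ whenever $\alpha_0>\dots>\alpha_m$ in $\TT(\Sigma)$
and $|\alpha_i|\leqslant q^i(n)$ for all $i$.
\end{lemma}
\begin{proof}
Add a greatest constant $\alpha_{-1}$ and apply Lemma~\ref{lem:shift} to
$q'(x)=q(x)+x+3$. Let $x_0=n+c_0+3$ and $x_{i+1}=q'(x_i)$. Then
$x_i\geqslant|\alpha_i|+3$, so
$G_{\alpha_{i-1}}(x_i)\geqslant G^*_{\alpha_i}(x_i)\geqslant G^2_{\alpha_i}(x_i)\geqslant G_{\alpha_i}(x_{i+1})$
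for $0\leqslant i\leqslant m$. Hence $G_{\alpha_{-1}}(n+c_0+3)>x_{m+1}>m$.
\end{proof}

\section{Main Theorem}
\label{sec:main}

We first construct the systems that give the lower bound, and then state the
main result. All these systems contain rules 1 and 2 of Example~\ref{ex:hydra},
which yield $\m{c}(\num{n},\m{0})\to^*\num{n}$. The key observation is that a WPO can
treat all terms $\m{c}(u,\m{0})$ as one small constant, although they evaluate to
arbitrarily large numerals.

\begin{definition}
Let $\mathcal{G}$ be a signature that contains $\m{0}$, $\m{s}$ and a constant
$\m{w}$, but not $\m{c}$. Let $\m{b}$ be a fresh constant, and fix a total precedence
on $\mathcal{G}\cup\{\m{b}\}$ whose four least symbols are
$\m{w}>\m{b}>\m{s}>\m{0}$. Call a term $t$ over $\mathcal{G}\cup\{\m{c}\}$ \emph{plain}
if $\m{c}$ occurs in it only as the root of subterms $\m{c}(u,\m{0})$ with $u$ built
from $\m{s}$ and a variable. Let $t^\circ$ result from replacing these subterms by
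$\m{b}$. A \emph{counter system} consists of rules 1 and 2 and finitely many
further rules $l\to r$ such that
\begin{enumerate}[(C1)]
\item $l$ is a term over $\mathcal{G}$ whose root is greater than $\m{w}$,
\item $r$ is plain, and $l\rhd u$ for each subterm $\m{c}(u,\m{0})$ of $r$,
\item $l\lpo r^\circ$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:counter}
For every counter system $\RS$ there is a WPO over a max/plus interpretation with
constants in $\{0,1\}$ such that $\RS\subseteq{\succsim}$ and
$\DP(\RS)\subseteq{\succ}$.
\end{lemma}
\begin{proof}
Define $\Alg$ by
\begin{gather*}
\m{0}_\Alg=0,\qquad \m{s}_\Alg(x)=x,\qquad \m{c}_\Alg(x,y)=y+1,\qquad
\m{c}^\sharp_\Alg(x,y)=x,\\
f_\Alg(\vec x)=f^\sharp_\Alg(\vec x)=\max\{1,\vec x\}\quad\text{for all }f\geqslant\m{w}.
\end{gather*}
Let $\sigma(\m{c})=[\,]$ and $\sigma(\m{c}^\sharp)=[1]$. All other symbols compare all
their arguments from left to right. In the precedence, put $\m{c}$ in the place of
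$\m{b}$ and let $f^\sharp\sim f$ for all $f$. These data meet the requirement of
Definition~\ref{def:wpo}.

\begin{claim}
If $l$ is a term over $\mathcal{G}$, $t$ is plain and $l\lpo t^\circ$, then $l\succ t$.
\end{claim}
The value of a plain term $t$ is the maximum of the values of the variables of
$t^\circ$ and of a constant. This constant is $1$ if $t^\circ$ contains a symbol
$\geqslant\m{b}$, and $0$ otherwise. If $l\lpo t^\circ$, then each variable of
$t^\circ$ occurs in $l$, and each symbol of $t^\circ$ is at most some symbol of $l$.
Hence $l\gtrsim_\Alg t$. The claim now follows by induction on the derivation of
$l\lpo t^\circ$: clauses (a), (b) and (c) of the LPO become clauses 2a, 2b(i) and
2b(ii) of the WPO. Here a term $\m{c}(u,\m{0})$ behaves like the constant $\m{b}$,
because $\sigma(\m{c})$ is empty. Also, a subterm of $l$ that equals $v^\circ$ for a
plain $v$ equals $v$, because $\m{b}$ does not occur in $l$.

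Let $l\to r$ satisfy (C1)--(C3). The claim gives $l\succ r$. Let $t$ be a subterm of
$r$ with a defined root. Since $\m{s}$ and $\m{0}$ are not defined, $t$ does not lie
strictly below an occurrence of $\m{c}$. If the root of $t$ is not $\m{c}$, then
$l\lpo t^\circ$ and so $l\succ t$. This gives $l^\sharp\succ t^\sharp$, as both roots
have the same parameters as their marked versions. If $t=\m{c}(u,\m{0})$, then
$l\rhd u$, so $l^\sharp\succ u$ and $l^\sharp\gtrsim_\Alg t^\sharp$. Thus
$l^\sharp\succ t^\sharp$ by clause 2b(i).

Both sides of rule 1 have the value $y+1$, so it decreases weakly by clause
2b(ii). Rule 2 decreases by clause 1. The remaining pair
$\m{c}^\sharp(\m{s}(x),y)\to\m{c}^\sharp(x,\m{s}(y))$ decreases strictly by clause
2b(ii), since both sides have the value $x$ and $\m{s}(x)\succ x$.
\end{proof}

With $\m{h}>\m{g}>\m{w}$, the TRS $\RH$ is a counter system. Indeed, rule 4 satisfies
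(C3) because $\m{g}(\m{0},x,\m{w})\lpo x$ and $\m{s}(z)\lpo z$. Rules 5 and 6 satisfy
it because $\m{w}>\m{b}$ and $\m{h}>\m{s}$.

\begin{proposition}
\label{prop:hydra}
No provably total function of Peano arithmetic, and in particular no multiply
recursive function, bounds $\Dc{\RH}$.
\end{proposition}
\begin{proof}
Write an ordinal $0<\alpha<\varepsilon_0$ as $\gamma+\omega^\beta$, where
$\omega^\beta$ is the last summand of its Cantor normal form. As usual, $\alpha[n]$
is $\gamma$ if $\beta=0$, is $\gamma+\omega^{\beta'}\cdot n$ if $\beta=\beta'+1$, and is
$\gamma+\omega^{\beta[n]}$ if $\beta$ is a limit. Put $\enc{0}=\m{0}$,
$\enc{\alpha}=\m{g}(\enc{\beta},\enc{\gamma},\m{w})$ and
$\enc{\alpha}_n=\m{g}(\enc{\beta},\enc{\gamma},\num{n})$.

We show $\enc{\alpha}_n\to^*\enc{\alpha[n]}$ by induction on $\alpha$. If $\beta=0$,
apply rule 3. If $\beta=\beta'+1$, then $\enc{\beta}=\m{g}(\m{0},\enc{\beta'},\m{w})$;
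apply rule 4 $n$ times and then rule 3. If $\beta$ is a limit, rules 5, 1 and 2
lead to $\m{g}(\enc{\beta}_n,\enc{\gamma},\m{w})$, and the induction hypothesis
applies.

With rule 6 we obtain
$\m{h}(\enc{\alpha},\num{n})\to^+\m{h}(\enc{\alpha[n]},\num{n+1})$. Hence
$\dht(\m{h}(\enc{\alpha},\num{n}))\geqslant H_\alpha(n)-n$ for the Hardy functions
$H_0(n)=n$ and $H_\alpha(n)=H_{\alpha[n]}(n+1)$. For $\omega_0=1$ and
$\omega_{n+1}=\omega^{\omega_n}$ this gives
$\Dc{\RH}(4n+6)\geqslant H_{\omega_n}(n)-n$. The function $n\mapsto H_{\omega_n}(n)$
eventually dominates every provably total function of Peano
arithmetic~\cite{KP82,BW87}.
\end{proof}

To reach all of $\Veb$, we let a counter system carry out arbitrary LPO descents.
The first three schemes below are adapted from the labelled iterative
lexicographic path order of Klop, van Oostrom and de Vrijer~\cite{KOV06}; see
also~\cite{EKO21}. That system is infinite, with natural numbers as labels. We
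store the label in an extra argument, and use $\m{c}$ to pass it on.

\begin{definition}
Let $\Sigma$ be a notation system. For each $k$-ary $f\in\Sigma$ let $\hat f$ be a
fresh symbol of arity $k+1$. The TRS $\RS_\Sigma$ consists of rules 1 and 2 and the
following rules, for all $f,g\in\Sigma$ and all argument positions $i$ of $f$:
\begin{alignat*}{2}
\text{select}\colon&\quad& \hat f(\vec x,z)&\to x_i\\
\text{copy}\colon&& \hat f(\vec x,\m{s}(z))&\to
  \hat g(\hat f(\vec x,z),\dots,\hat f(\vec x,z),\m{w})\qquad\text{if }f>g\\
\text{lex}\colon&& \hat f(\vec u,\m{s}(z))&\to
  \hat f(x_1,\dots,x_{i-1},\hat g(\vec y,\m{c}(\m{s}(z),\m{0})),
  \hat f(\vec u,z),\dots,\hat f(\vec u,z),\m{w})\\
\text{stop}\colon&& \m{h}(x,z)&\to\m{s}(z)\\
\text{nest}\colon&& \m{h}(\hat f(\vec x,\m{w}),z)&\to
  \m{h}(\hat f(\vec x,\m{c}(z,\m{0})),\m{h}(\hat f(\vec x,\m{c}(z,\m{0})),z))
\end{alignat*}
In lex, $\vec u$ stands for $x_1,\dots,x_{i-1},\hat g(\vec y,\m{w}),x_{i+1},\dots,x_k$.
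\end{definition}

Order the symbols $\hat f$ as in $\Sigma$, above $\m{w}$ and below $\m{h}$. Then
$\RS_\Sigma$ is a left-linear counter system. Conditions (C1) and (C2) are
evident. Condition (C3) follows from $\m{h}>\m{s}$, from $\hat f>\hat g$ in copy, and
from the two inequalities
$\hat f(\vec x,\m{s}(z))\lpo\hat f(\vec x,z)$ and
$\hat g(\vec y,\m{w})\lpo\hat g(\vec y,\m{b})$.

We reuse the encoding brackets. For a notation $\alpha=f(\alpha_1,\dots,\alpha_k)$
let $\enc{\alpha}=\hat f(\enc{\alpha_1},\dots,\enc{\alpha_k},\m{w})$, and let
$\enc{\alpha}_n$ be the same term with $\num{n}$ as its last argument.

\begin{lemma}
\label{lem:descent}
If $\alpha>\beta$ and $|\beta|\leqslant n$, then
$\enc{\alpha}_n\to_{\RS_\Sigma}^*\enc{\beta}$.
\end{lemma}
\begin{proof}
We use induction on $|\alpha|+|\beta|$. Let $\alpha=f(\alpha_1,\dots,\alpha_k)$ and
$\beta=g(\beta_1,\dots,\beta_m)$. Note that $n\geqslant1$ and $|\beta_j|\leqslant n-1$ for
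all $j$. For each $i$, rules lex, 1 and 2 give
\begin{equation}
\label{eq:lex}
\enc{\alpha}_n\to^*\hat f(\enc{\alpha_1},\dots,\enc{\alpha_{i-1}},\enc{\alpha_i}_n,
\enc{\alpha}_{n-1},\dots,\enc{\alpha}_{n-1},\m{w}).
\end{equation}
We distinguish the clause by which $\alpha>\beta$ holds.
\begin{enumerate}[(a)]
\item If $\alpha_i=\beta$, apply select. If $\alpha_i>\beta$, then \eqref{eq:lex} and
select lead to $\enc{\alpha_i}_n$, which rewrites to $\enc{\beta}$ by the induction
hypothesis.
\item If $f>g$ and $\alpha>\beta_j$ for all $j$, apply copy. The $j$-th copy of
$\enc{\alpha}_{n-1}$ rewrites to $\enc{\beta_j}$ by the induction hypothesis.
\item Otherwise $f=g$, and for some $i$ we have $\alpha_j=\beta_j$ for $j<i$,
$\alpha_i>\beta_i$, and $\alpha>\beta_j$ for $j>i$. Apply \eqref{eq:lex}, and then the
induction hypothesis in the arguments $i,\dots,k$.\qedhere
\end{enumerate}
\end{proof}

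\begin{lemma}
\label{lem:lower}
For every $\varphi\in\Veb$ there is a notation system $\Sigma$ such that
$\Dc{\RS_\Sigma}(n)\geqslant\varphi(n)$ for almost all $n$.
\end{lemma}
\begin{proof}
We show by induction on $\alpha\in\TT(\Sigma)$ that $\m{h}(\enc{\alpha},\num{n})$
rewrites to $\num{F_\alpha(n)}$ in at least $F_\alpha(n)-n$ steps. If
$F_\alpha(n)=n+1$, apply stop. Otherwise $F_\alpha(n)=F_\beta(F_\beta(n))$ for some
$\beta<\alpha$ with $|\beta|\leqslant n$. Rules nest, 1 and 2 and
Lemma~\ref{lem:descent} lead to $\m{h}(\enc{\beta},\m{h}(\enc{\beta},\num{n}))$. Two
uses of the induction hypothesis finish the derivation, in at least
$(F_\beta(n)-n)+(F_\alpha(n)-F_\beta(n))$ steps.

Thus $\Dc{\RS_\Sigma}(n+k)\geqslant F_\alpha(n)-n$ for $k=2|\alpha|+2$. By
Lemma~\ref{lem:closure} we may assume that $\varphi$ is monotone, and choose
$\Sigma$ and $\alpha$ with $F_\alpha(n)\geqslant\varphi(2n)+n$ for almost all $n$. Then
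$\Dc{\RS_\Sigma}(n+k)\geqslant\varphi(n+k)$ for almost all $n$.
\end{proof}

For the upper bound we need only one property of the reduction pairs involved.

\begin{definition}
A reduction pair $(\succsim,\succ)$ is \emph{ranked} if there are a notation system
$\Sigma$, a function $\varphi\in\Veb$ and a map $\rho$ from ground terms to
$\TT(\Sigma)$ such that $|\rho(t)|\leqslant\varphi(|t|)$, $s\succsim t$ implies
$\rho(s)\geqslant\rho(t)$, and $s\succ t$ implies $\rho(s)>\rho(t)$.
\end{definition}

\begin{theorem}[Main Theorem]
\label{thm:main}
\leavevmode
\begin{enumerate}
\item If $\RS$ has a proof tree in which all reduction pairs are ranked, then
$\Dc{\RS}\in\Veb$. This applies whenever each reduction pair is a polynomial,
max/plus or matrix interpretation over $\N$, or a WPO over such an
interpretation, with or without an argument filtering.
\item For every $\varphi\in\Veb$ there is a left-linear TRS $\RS$ with
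$\Dc{\RS}(n)\geqslant\varphi(n)$ for almost all $n$ whose proof tree consists of a
single reduction pair step. This step uses a WPO over a max/plus interpretation
with constants in $\{0,1\}$.
\end{enumerate}
\end{theorem}

Part 2 follows from Lemmas~\ref{lem:counter} and~\ref{lem:lower}. The proof of
part 1 has three stages. First we turn the proof tree into a lexicographic
measure on terms. Then we nest this measure along the term structure, which
yields a notation that decreases with every rewrite step. The idea of these two
stages is taken from~\cite{MS11b}, where the measure consists of numbers and
subterms. Finally we bound the length of the resulting descent. Because of
usable rules, the size of the notation for a term depends on the derivation
heights of its subterms, so both have to be bounded in one induction.

\section{Proof of the Main Result}
\label{sec:proof}

All terms in this section are ground, except for the sides of rules and their
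subterms. We begin with the reduction pairs listed in the theorem.

\begin{lemma}
\label{lem:ranked}
Polynomial, max/plus and matrix interpretations over $\N$ are ranked. Argument
filterings preserve rankedness. If $(\gtrsim_\Alg,>_\Alg)$ is ranked, then so is
every WPO over $\Alg$.
\end{lemma}
\begin{proof}
For the interpretations, let $\rho(t)$ be the numeral for the value of $t$, or for
its first component in the case of matrices. This value is bounded by an
elementary function of $|t|$. For a filtering $\pi$ take $\rho\circ\pi$, and note
that $|\pi(t)|\leqslant|t|$.

Now let $\mu$ be a rank for $\Alg$. Let $p(f)$ be the number of symbols strictly
below $f$ in the precedence of the WPO, and let $a$ be the maximal arity. Add to
the notation system the symbols $\m{s}$ and $\m{0}$ and a greatest symbol $\m{W}$ of
arity $a+2$. For $t=f(t_1,\dots,t_n)$ with $\sigma(f)=[i_1,\dots,i_k]$ put
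\[
\rho(t)=\m{W}(\mu(t),\num{p(f)},\rho(t_{i_1}),\dots,\rho(t_{i_k}),\m{0},\dots,\m{0}).
\]
Each node of $t$ contributes one value of $\mu$ and boundedly many further
symbols. So the size condition follows from Lemma~\ref{lem:closure}.

We prove the two implications together by induction on $|s|+|t|$. In clause 2a we
have $\rho(s)>\rho(s_i)\geqslant\rho(t)$. In the other clauses, let
$t=g(t_1,\dots,t_n)$. Then $s\succ t_j$ for all $j\in\sigma(g)$; in clause 1 this holds
because $s>_\Alg t\gtrsim_\Alg t_j$. By the induction hypothesis, and since $\m{W}$ is
greatest, $\rho(s)$ exceeds all arguments of $\rho(t)$. It remains to compare the
two argument lists lexicographically. In clause 1 we have $\mu(s)>\mu(t)$. In
clause 2b we have $\mu(s)\geqslant\mu(t)$. In 2b(i) the second argument decreases. In
2b(ii) it is unchanged, and the induction hypothesis transfers the lexicographic
comparison to the remaining arguments, because every value of $\rho$ exceeds the
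padding $\m{0}$.
\end{proof}

For the rest of this section fix a TRS $\RS$ with a proof tree as in
Theorem~\ref{thm:main}(1). Then $\RS$ terminates, so the relation
${\sqsupset}=({\to_\RS}\cup{\rhd})^+$ is well-founded. Let $C\geqslant 2$ bound the sizes
of the right-hand sides of $\RS$. Then $s\to_\RS t$ implies $|t|\leqslant C|s|$. Put
\[
\|t\|=|t|+\max(\{0\}\cup\{\dht(u)\mid t\rhd u\}),
\]
and note that $t\rhd u$ implies $\|t\|\geqslant\|u\|$.

The next lemma uses the interpretation from the soundness proofs for usable
rules in~\cite{GTSF06,HM07}. We only add the size estimate.

\begin{lemma}
\label{lem:usable}
Let $\PP\subseteq\DP(\RS)$ and $\UU(\PP)\cup\Ce\subseteq{\succsim}$ for a reduction pair
$(\succsim,\succ)$. There is a map $I$ from terms and marked terms to ground terms
such that
\begin{enumerate}[(a)]
\item $I(l\theta)\succsim l\theta'$ and $I(r\theta)=r\theta'$ for all $l\to r\in\PP$, where
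$\theta'(x)=I(\theta(x))$,
\item $s\to_\RS t$ implies $I(s)\succsim I(t)$,
\item $|I(t^\sharp)|$ is bounded by an elementary function of $\|t\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a defined symbol \emph{unusable} if its rules are not in $\UU(\PP)$. We define
$I(t)$ for $t=f(t_1,\dots,t_n)$ by recursion along $\sqsupset$. Let
$v=f(I(t_1),\dots,I(t_n))$. If $f$ is not unusable, put $I(t)=v$. Otherwise let
$u_1,\dots,u_k$ be the one-step reducts of $t$, and let $I(t)$ be the term obtained
by joining $v,I(u_1),\dots,I(u_k)$ with $k$ occurrences of $\m{cons}$. Each of these
terms is a $\Ce$-reduct of $I(t)$.

Structural induction gives $I(u\theta)\to_{\Ce}^*u\theta'$ for every term $u$ with
variables, with equality if $u$ contains no unusable symbol. This proves (a).

For (b), suppose first that an unusable symbol occurs at or above the redex. Let
$u\to_\RS u'$ be the step inside the topmost such subterm $u$. Then
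$I(u)\to_{\Ce}^*I(u')$, and hence $I(s)\to_{\Ce}^*I(t)$. Otherwise the rule $l\to r$
belongs to $\UU(\PP)$, and $I(l\theta)\succsim l\theta'\succsim r\theta'=I(r\theta)$.
Closure under contexts gives $I(s)\succsim I(t)$.

For (c), let $n=\|t\|$ and let $u$ be a direct subterm of $t$. Each branch of the
recursion computing $I(u)$ is a sequence of rewrite steps and subterm steps from
$u$. It contains at most $\dht(u)\leqslant n$ rewrite steps. So its terms have size at
most $M=nC^n$, and its length is at most $(n+1)M$. Each call makes at most
$M+M|\RS|$ further calls and contributes at most $1+M|\RS|$ symbols itself. The
resulting bound is elementary in $n$.
\end{proof}

We extend $\sqsupset$ to the disjoint union of terms and notations by letting it be
$>$ on notations. Terms and notations are incomparable with each other. We write
$\sqsupset^\lex$ for the lexicographic extension to tuples of equal length, and
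$\sqsupseteq^\lex$ for its reflexive closure.

\begin{definition}
A \emph{measure} for $(\PP,\RS)$ is a map $m$ from terms with a defined root to
tuples of a fixed length such that, for some notation system and some
$\varphi\in\Veb$,
\begin{enumerate}[(M1)]
\item each entry of $m(t)$ is a direct subterm of $t$ or a notation of size at most
$\varphi(\|t\|)$,
\item $m(s)\sqsupseteq^\lex m(t)$ if $s\to_\RS t$ by a step below the root,
\item $m(s)\sqsupset^\lex m(t)$ if $s^\sharp=l\theta$ and $t^\sharp=r\theta$ for some
$l\to r\in\PP$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:measure}
Every node of the proof tree has a measure.
\end{lemma}
\begin{proof}
We use induction on the tree. For $(\varnothing,\RS)$ take the empty tuple.
Otherwise let $(\PP,\RS)$ be the node, and write $m_\QQ$ for the measure of a child
$(\QQ,\RS)$.

For the reduction pair and subterm criterion processors there is one child. We
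put $m(t)=(e(t),m_\QQ(t))$, with $e(t)$ chosen as follows.
\begin{itemize}
\item For a reduction pair with rank $\rho$, let $e(t)=\rho(t^\sharp)$. With usable
rules, let $e(t)=\rho(I(t^\sharp))$ for the map $I$ of Lemma~\ref{lem:usable}.
\item For the subterm criterion, let $e(t)=\pi(t^\sharp)$. If $\pi$ is undefined on the
root of $t^\sharp$, let $e(t)$ be the notation $\m{0}$.
\end{itemize}
In each case $e(t)$ satisfies (M1). It does not increase under steps below the
root or under pairs in $\QQ$, and it decreases under pairs in $\PP\setminus\QQ$. For
usable rules these three facts are given by Lemma~\ref{lem:usable}. Together with
the properties of $m_\QQ$ they yield (M2) and (M3).

For the dependency graph processor, number all SCCs as $\QQ_1,\dots,\QQ_k$ so that
an edge from $\QQ_i$ to $\QQ_j$ implies $i\geqslant j$. Let $\rk(t)$ be the greatest $i$
such that $t^\sharp$ rewrites in $\RS$ to an instance of a left-hand side of $\QQ_i$,
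and $0$ if there is no such $i$. If $\rk(t)=i>0$ and $\QQ_i$ is nontrivial, put
$m(t)=(\num{i},m_{\QQ_i}(t))$. Otherwise put $m(t)=(\num{\rk(t)})$. Pad all tuples with
$\m{0}$ to a common length. Steps below the root do not increase $\rk$, which gives
(M2). In the situation of (M3) with $l\to r\in\QQ_i$, we have
$\rk(s)\geqslant i\geqslant\rk(t)$. If $\rk(s)>\rk(t)$, we are done. Otherwise both equal
$i$. Then there is an edge from $l\to r$ into $\QQ_i$, so $\QQ_i$ is nontrivial, and
(M3) for $m_{\QQ_i}$ applies.
\end{proof}

\begin{lemma}
\label{lem:tr}
There are a notation system $\Sigma$, a monotone $\varphi\in\Veb$ and a map $\tr$ from
terms to $\TT(\Sigma)$ such that $|\tr(t)|\leqslant\varphi(\|t\|)$, and $s\sqsupset t$
implies $\tr(s)>\tr(t)$.
\end{lemma}
\begin{proof}
Let $m=(m_1,\dots,m_d)$ be a measure for $(\DP(\RS),\RS)$, and let $a$ be the maximal
arity in $\RS$. Add to the notation system of $m$ the symbols $\m{s}$ and $\m{0}$ and a
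greatest symbol $\m{V}$ of arity $k=1+d+a$. For $t=f(t_1,\dots,t_n)$ put
\[
\tr(t)=\begin{cases}
\m{V}(\num{1},m_1(t)^*,\dots,m_d(t)^*,\tr(t_1),\dots,\tr(t_n),\m{0},\dots,\m{0})
 &\text{if $f$ is defined,}\\
\m{V}(\m{0},\m{0},\dots,\m{0},\tr(t_1),\dots,\tr(t_n),\m{0},\dots,\m{0})
 &\text{otherwise.}
\end{cases}
\]
In both cases the arguments $\tr(t_j)$ start at position $d+2$. Here
$e^*=\tr(e)$ if $e$ is a term, and $e^*=e$ if $e$ is a notation. By (M1), each
argument of $\tr(t)$ is either $\m{V}$-free or one of the $\tr(t_j)$. If
$\varphi_0\geqslant 2$ is a monotone bound as in (M1), induction on $t$ gives
$|\tr(t)|\leqslant(k+1)^{|t|}\varphi_0(\|t\|)$. This proves the size estimate.

We prove the implication by induction on $s$ along $\sqsupset$. It suffices to treat
a single step. The entries of $m(s)$ that are terms are proper subterms of $s$. So
the induction hypothesis shows that
\begin{equation}
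\label{eq:star}
m_i(s)\sqsupset e\quad\text{implies}\quad m_i(s)^*>e^*.
\end{equation}
If $s\rhd t$, then $\tr(t)$ is a proper subterm of $\tr(s)$, and we are done.

Suppose that $s=f(s_1,\dots,s_n)$ rewrites to $t=f(t_1,\dots,t_n)$ by a step
$s_i\to_\RS t_i$. The induction hypothesis gives $\tr(s_i)>\tr(t_i)$. Hence $\tr(s)$
exceeds all $\tr(t_j)$, and therefore all arguments of $\tr(t)$. By (M2) and
\eqref{eq:star}, the list of the first $d+1$ arguments does not increase
lexicographically. The list of the remaining arguments decreases. Thus
$\tr(s)>\tr(t)$.

Finally, suppose that $s=l\theta$ and $t=r\theta$ for a rule $l\to r$. We show
$\tr(s)>\tr(u\theta)$ for all subterms $u$ of $r$, by a side induction on $u$. If
$l\rhd u$, then $s\rhd u\theta$, a case already treated. Otherwise
$u=g(u_1,\dots,u_n)$. By the side induction hypothesis, $\tr(s)$ exceeds all
$\tr(u_j\theta)$, and therefore all arguments of $\tr(u\theta)$. If $g$ is not defined,
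the first argument drops from $\num{1}$ to $\m{0}$. If $g$ is defined, then
$l^\sharp\to u^\sharp\in\DP(\RS)$, and the argument list decreases lexicographically by
(M3) and \eqref{eq:star}.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Part 2 was shown in Section~\ref{sec:main}, and the second sentence of part 1 is
Lemma~\ref{lem:ranked}. It remains to show $\Dc{\RS}\in\Veb$. Take $\Sigma$, $\varphi$
and $\tr$ from Lemma~\ref{lem:tr}, and add a greatest constant $\top$ to $\Sigma$.
Apply Lemma~\ref{lem:shift} to
\[
q(x)=\varphi((C+1)x)+(C+1)x.
\]
Choose $c\geqslant\max\{c_0,2\}$ such that $2^{k+c-2}\geqslant2Ck+1$ for all $k\in\N$. Call
a term $t$ \emph{bounded} if
\[
\dht(t)\leqslant G^*_{\tr(t)}(n)\qquad\text{for all }n\geqslant|\tr(t)|+|t|+c.
\]

\begin{claim}
Suppose that every subterm $u$ of $t$, including $t$, is bounded and satisfies
$\tr(u)<\alpha$. If $n\geqslant c$ and $|t|\leqslant Cn$, then
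$\dht(t)\leqslant G_\alpha^{2|t|}(n)$.
\end{claim}
List the subterm occurrences of $t$ as $u_1,\dots,u_{|t|}=t$, each after its proper
subterms, and put $n_i=G_\alpha^{2i}(n)$. We show $\dht(u_i)\leqslant n_i$ by induction
on $i$. Let $x=n_{i-1}$. Then $|u_i|\leqslant Cx$, and the proper subterms of $u_i$ have
derivation height at most $x$. So $\|u_i\|\leqslant(C+1)x$, and
Lemma~\ref{lem:shift}(a) gives
\[
G_\alpha(x)\geqslant q(x)\geqslant|\tr(u_i)|+|u_i|+c.
\]
Since $u_i$ is bounded, Lemma~\ref{lem:shift}(b) yields
$\dht(u_i)\leqslant G^*_{\tr(u_i)}(G_\alpha(x))\leqslant G_\alpha(G_\alpha(x))=n_i$. This proves
the claim.

Next we show by induction on $\alpha=\tr(t)$ that every term $t$ is bounded. Let
$n\geqslant|\alpha|+|t|+c$ and $t\to_\RS t'$. Every subterm $u$ of $t'$ satisfies
$t\sqsupset u$. Hence $\tr(u)<\alpha$, and $u$ is bounded by the induction hypothesis.
Moreover $|t'|\leqslant C|t|\leqslant Cn$. With $k=|t|+c-2$, the claim and
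Lemma~\ref{lem:shift}(c) give
\[
\dht(t')+1\leqslant G_\alpha^{2C|t|+1}(n)\leqslant G_\alpha^{2^k}(n)\leqslant G^*_\alpha(n).
\]
As this holds for every one-step reduct $t'$, the term $t$ is bounded.

Now apply the claim with $\alpha=\top$. For $n\geqslant c$ we obtain
$\Dc{\RS}(n)\leqslant G_\top^{2n}(n)\leqslant G_\top^{2^n}(n+3)\leqslant G^*_\top(n+3)$.
Thus $\Dc{\RS}\in\Veb$.
\end{proof}

\section{The Scope of the Multiply Recursive Bound}
\label{sec:boundary}

\subsection{Total Statuses}

In Lemma~\ref{lem:counter}, the second argument of $\m{c}$ contributes to the weight
but is missing from the status. We show that a total status would not do. The
proof simulates the WPO by the finite TRS of all LPO-decreasing rules up to a
fixed size. Finite approximations of the LPO were used in a similar spirit by
Buchholz~\cite{B95}.

\begin{theorem}
\label{thm:total}
Let $(\succsim,\succ)$ be a WPO with a total status, over an algebra on
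$(\N,\geqslant,>)$ whose functions have multiply recursive bounds. Let
$\ST_1\subseteq{\succ}$ and $\ST_2\subseteq{\succsim}$ be finite TRSs. Then
$\dht(t,\to_{\ST_1/\ST_2})$ is bounded by a multiply recursive function of $|t|$. In
particular, these WPOs induce multiply recursive complexity as reduction orders.
\end{theorem}
\begin{proof}
Let $k$ be the number of function symbols and $a$ their maximal arity. Let
$p(f)<k$ be the number of symbols strictly below $f$. For a ground term
$t=f(t_1,\dots,t_n)$ with value $[t]$ and $\sigma(f)=[i_1,\dots,i_n]$, put
\[
\nu(t)=k\cdot[t]+p(f),\qquad
\rho(t)=\m{W}(\num{\nu(t)},\rho(t_{i_1}),\dots,\rho(t_{i_n}),\m{0},\dots,\m{0}),
\]
where $\m{W}$ has arity $a+1$. The size of $\rho(t)$ is bounded by a multiply
recursive function of $|t|$. We use the LPO with $\m{W}>\m{s}>\m{0}$.

Fix a ground substitution $\theta$. Take a fresh variable $y_m$ for each $m\in\N$, and
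fresh variables $x_0,\dots,x_a$ for each variable $x$. Let $\tau$ map $y_m$ to
$\num{m}$, and $x_0,\dots,x_a$ to the arguments of $\rho(x\theta)$. The \emph{skeleton} of
a term is defined by $\sk(x)=\m{W}(x_0,\dots,x_a)$ and, for $t=f(t_1,\dots,t_n)$, by
\[
\sk(t)=\m{W}(\lambda,\sk(t_{i_1}),\dots,\sk(t_{i_n}),\m{0},\dots,\m{0}),
\]
where $\lambda=\m{0}$ if $\nu(t\theta)=0$, and $\lambda=\m{s}(y_m)$ if $\nu(t\theta)=m+1$. Then
$\sk(t)\tau=\rho(t\theta)$ and $|\sk(t)|\leqslant(a+3)|t|$. Call $t'$ a \emph{cover} of $t$ if
$|t'|\leqslant(a+3)|t|$ and $t'\tau$ rewrites to $\rho(t\theta)$ using only the rule
$\m{s}(x)\to x$.

\begin{claim}
If $s\succsim t$, then $\sk(s)\lpoeq t'$ for some cover $t'$ of $t$. If $s\succ t$, then
$\sk(s)\lpo t'$ for some cover $t'$ of $t$.
\end{claim}
We use induction on $|s|+|t|$. If $t$ is a variable, then it occurs in $s$, because
$s\gtrsim_\Alg t$ and the carrier is unbounded. As the status is total, $\sk(t)$ is a
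subterm of $\sk(s)$. It is a proper subterm if $s\succ t$. So take $t'=\sk(t)$.

Let $t=g(t_1,\dots,t_n)$. Clause 2a follows from the induction hypothesis and the
subterm property. In the other clauses $s\succ t_j$ for all $j$, as in
Lemma~\ref{lem:ranked}. So there are covers $t_j'$ of $t_j$ with $\sk(s)\lpo t_j'$. We
also have $\nu(s\theta)\geqslant\nu(t\theta)$, and the inequality is strict in clauses 1 and
2b(i). There are two cases.
\begin{itemize}
\item If $\nu(s\theta)=m+1>\nu(t\theta)$, let $t'$ have the root $\m{W}$ and the first
argument $y_m$, followed by the $t_j'$ in the order $\sigma(g)$ and by the padding.
Then $t'$ is a cover of $t$, and $\sk(s)\lpo t'$ because $\m{s}(y_m)\lpo y_m$.
\item If $\nu(s\theta)=\nu(t\theta)$, then clause 2b(ii) applies. Form $t'$ in the same way,
but with the first argument of $\sk(s)$. At the positions examined by the
lexicographic comparison, use the covers that the induction hypothesis provides
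for that comparison. These are also below $\sk(s)$. Since every skeleton exceeds
the padding $\m{0}$, we get $\sk(s)\lpoeq t'$, strictly if the comparison is strict.
\end{itemize}
This proves the claim.

Let $K\geqslant2$ be at least $(a+3)$ times the size of any side of a rule in
$\ST_1\cup\ST_2$. Let $\ST$ consist of all rules $l'\to r'$ over $\{\m{W},\m{s},\m{0}\}$ with
$l'\lpo r'$ and $|l'|,|r'|\leqslant K$. Up to renaming of variables, $\ST$ is finite, and
it contains $\m{s}(x)\to x$. By the claim, $\rho(l\theta)\to_\ST^+\rho(r\theta)$ for
$l\to r\in\ST_1$, and $\rho(l\theta)\to_\ST^*\rho(r\theta)$ for $l\to r\in\ST_2$. The same holds
inside a context. Indeed, $\nu$ does not increase at the positions above the redex,
by monotonicity of the algebra, and the numerals there can be lowered with
$\m{s}(x)\to x$. Hence $\dht(t,\to_{\ST_1/\ST_2})\leqslant\Dc{\ST}(|\rho(t)|)$ for ground $t$,
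and Proposition~\ref{prop:weiermann} applies to $\ST$.
\end{proof}

\begin{corollary}
\label{cor:total}
Let $\RS$ have a proof tree without usable rules and with exact dependency graphs.
Suppose that each of its reduction pairs is a WPO as in Theorem~\ref{thm:total},
with or without an argument filtering. Then $\Dc{\RS}$ is bounded by a multiply
recursive function.
\end{corollary}
\begin{proof}
Consider a reduction pair step from $(\PP,\RS)$ to $(\QQ,\RS)$ with filtering $\pi$. Put
$\ST_1=\pi(\PP\setminus\QQ)$ and $\ST_2=\pi(\QQ\cup\RS)$, omitting pairs $x\to x$. In a
derivation from $t^\sharp$, dependency pairs apply only at the root. So $\pi$ maps
each step with $\PP\setminus\QQ$ to an $\ST_1$-step, and every other step to at most one
$\ST_2$-step. By Theorem~\ref{thm:total}, the hypothesis of Proposition~\ref{prop:ms}
holds.
\end{proof}

\subsection{Semantic Labelling}

The WPO is younger than the conjecture in~\cite{MS11b}, but older techniques have
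the same effect. Semantic labelling~\cite{Z95} over the natural numbers was
automated in combination with path orders by Koprowski and Zantema~\cite{KZ06}.
Koprowski and Middeldorp~\cite{KM07} added dependency pairs and argument
filterings.

\begin{proposition}
\label{prop:label}
There is a TRS $\RH'$ for which Proposition~\ref{prop:hydra} holds and whose
termination follows by semantic labelling with a linear model over $\N$, followed
by the DP method with one LPO and an argument filtering.
\end{proposition}
\begin{proof}
Make $\m{c}$ unary. Replace rules 1 and 2 of $\RH$ by
$\m{c}(\m{s}(x))\to\m{s}(\m{c}(x))$ and $\m{c}(\m{0})\to\m{0}$, and replace $\m{c}(z,\m{0})$ by
$\m{c}(z)$ in rules 5 and 6. As $\m{c}(\num{n})\to^*\num{n}$, the proof of
Proposition~\ref{prop:hydra} carries over.

Interpret $\m{s}(x)$ by $x+1$, $\m{c}(x)$ by $x$, $\m{g}(x,y,z)$ by $y$, and $\m{0}$, $\m{w}$,
$\m{h}$ by $0$. Both sides of each rule have the same value, so this is a model.
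Label $\m{c}$ by the value of its argument. The labelled system consists of rules 3
and 4, the rule $\m{c}_0(\m{0})\to\m{0}$, and for each $n\in\N$ the rule
$\m{c}_{n+1}(\m{s}(x))\to\m{s}(\m{c}_n(x))$ and rules 5 and 6 with $\m{c}_n(z)$. It terminates
if and only if $\RH'$ does~\cite{Z95}.

Filter away the arguments of all $\m{c}_n$ and $\m{c}_n^\sharp$, and treat marked symbols
like unmarked ones. Every filtered rule decreases strictly in the LPO with the
well-founded precedence
\[
\m{h}>\m{g}>\m{w}>\dots>\m{c}_2>\m{c}_1>\m{c}_0>\m{s}>\m{0}.
\]
No defined symbol occurs below a $\m{c}_n$ in a right-hand side. So, up to marks, the
filtered right-hand side of each dependency pair is a subterm of the filtered
right-hand side of its rule. Hence all dependency pairs decrease strictly.
\end{proof}

Labelling with a model preserves the length of derivations, and the LPO induces
multiply recursive complexity. The two facts do not combine, because
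Proposition~\ref{prop:weiermann} requires a finite TRS.

\subsection{Dershowitz's System}

The example named in~\cite{MS11b} as lying beyond the multiply recursive bound is
Dershowitz's system \texttt{D33-33}, which is also the subject of Problem~23 in the
RTA list of open problems:
\begin{gather*}
\m{h}(z,\m{e}(x))\to\m{h}(\m{c}(z),\m{d}(z,x))\qquad
\m{d}(z,\m{g}(\m{0},\m{0}))\to\m{e}(\m{0})\qquad
\m{d}(z,\m{g}(x,y))\to\m{g}(\m{e}(x),\m{d}(z,y))\\
\m{d}(\m{c}(z),\m{g}(\m{g}(x,y),\m{0}))\to\m{g}(\m{d}(\m{c}(z),\m{g}(x,y)),\m{d}(z,\m{g}(x,y)))\qquad
\m{g}(\m{e}(x),\m{e}(y))\to\m{e}(\m{g}(x,y))
\end{gather*}
Dershowitz and Moser~\cite{DM07} observed that these rules do not encode the battle
faithfully. In fact the system could not have served as our witness.

\begin{proposition}
\label{prop:d33}
The derivational complexity of \texttt{D33-33} is bounded by a multiply recursive
function.
\end{proposition}
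\begin{proof}
Between different marked symbols, dependency pairs lead only from $\m{h}^\sharp$ to
$\m{d}^\sharp$ and from $\m{d}^\sharp$ to $\m{g}^\sharp$. So each nontrivial SCC involves a
single marked symbol. For $\m{d}^\sharp$ and $\m{g}^\sharp$, the subterm criterion with the
second argument removes all pairs. There remains the pair
$\m{h}^\sharp(z,\m{e}(x))\to\m{h}^\sharp(\m{c}(z),\m{d}(z,x))$. Let $q(x)=\max\{x,1\}^2$ and take the
following monotone interpretation over $\N$, in which all other symbols are $0$:
\begin{gather*}
\m{0}_\Alg=1\qquad\m{e}_\Alg(x)=\max\{x,1\}\qquad
\m{d}_\Alg(z,x)=\max\{x-1,0\}\qquad\m{h}^\sharp_\Alg(z,x)=x\\
\m{g}_\Alg(x,0)=0\qquad\m{g}_\Alg(x,y)=q(x)+y\quad\text{for }y>0.
\end{gather*}
The pair decreases strictly. Both sides of the first rule have the value $0$, and
both sides of the second have the value $1$. In the third rule the right-hand side
is $0$ if $y\leqslant1$, and otherwise both sides equal $q(x)+y-1$. In the fourth rule
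let $u$ be the value of $\m{g}(x,y)$. The left-hand side is $q(u)$, and the right-hand
side is $u(u-1)$. In the fifth rule the left-hand side is $q(x)+\max\{y,1\}$, and the
right-hand side is $1$ if $y=0$ and $q(x)+y$ otherwise. So all rules decrease weakly.
The value of a term is bounded by an elementary function of its size, and
Proposition~\ref{prop:ms} applies.
\end{proof}

\section{Conclusion and Future Work}
\label{sec:conclusion}

With weighted path orders over the natural numbers, the DP framework induces
exactly the class $\Veb$ of functions bounded in the fast-growing hierarchy below
the small Veblen ordinal. It was known that the order types of path orders exhaust
this ordinal, but a finite TRS compatible with an LPO exploits only a small part of
that strength. A partial status lets a constant dominate terms that evaluate to
arbitrarily large numerals, and this releases the full order type.

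The main theorem also holds for runtime complexity, where the start term consists
of a defined symbol applied to constructor terms. The upper bound is inherited. For
the lower bound, add the rule $\m{main}(z)\to\m{h}(\enc{\alpha},z)$ to $\RS_\Sigma$, with
$\m{main}$ greatest in the precedence. The result is again a counter system.

Several questions remain. Our upper bound does not cover processors that transform
rules, such as narrowing or semantic labelling; for labelling we have only shown
that it reaches the Hydra battle. Our lower bound uses $\max$ and symbols of high
arity. The exact complexity of partial statuses with purely additive weights, and
for string rewriting, is not determined here. Finally, Theorem~\ref{thm:main} says
what a reduction pair must do to take the processors studied here beyond $\Veb$: it
must not be ranked. It would be interesting to find one that can be automated.

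\end{document}
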